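\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cover}{\mathbf{COVER}}
\newcommand{\factor}{\mathbf{FACTOR}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From $F$-covers to $F$-factors in quasi-random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Mubayi asked which $k$-graphs $F$ perfectly tile all large quasi-random $k$-graphs of positive density, minimum degree $\Omega(n^{k-1})$ and order $n$ divisible by that of $F$. Ding, Han, Sun, Wang and Zhou proved that $F$ does so if and only if every vertex of every such host lies in a copy of $F$. Their proof uses hypergraph regularity and lattice-based absorption, and a later proof by Lang uses a general theory of tilings in dense hypergraphs.

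We give a short and self-contained proof for all $k\ge 2$. It needs no regularity, supersaturation, sampling lemma or lattices. Apart from elementary counting, its only tool is Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge 2$. A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, its edges. Given another $k$-graph $F$, one may ask that $H$ contain a copy of $F$, that every vertex of $H$ lie in a copy of $F$, or that $V(H)$ be partitioned by copies of $F$. In the last two cases $H$ is said to have an \emph{$F$-cover} and an \emph{$F$-factor}, respectively. This paper is about the step from covers to factors when $H$ is quasi-random.

\subsection{Quasi-random hypergraphs}
We use the following one-sided notion of quasi-randomness, as in \cite{LM,DHSWZ}.

\begin{defi}
Let $0<p,\mu,\alpha<1$. For sets $X_1,\dots,X_k\subseteq V(H)$, which may overlap, let $e_H(X_1,\dots,X_k)$ count the tuples in $X_1\times\dots\times X_k$ whose entries form an edge of $H$. A $k$-graph $H$ on $n$ vertices is \emph{$(p,\mu)$-dense}, or an \emph{$(n,p,\mu)$ $k$-graph}, if all such sets satisfy
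\begin{equation}\label{eq:dense}
e_H(X_1,\dots,X_k)\ge p|X_1|\cdots|X_k|-\mu n^k .
\end{equation}
It is an \emph{$(n,p,\mu,\alpha)$ $k$-graph} if, in addition, every vertex lies in at least $\alpha n^{k-1}$ edges.
\end{defi}

For $k=2$, small $\mu$ and large $n$, condition \eqref{eq:dense} forces a copy of any fixed graph. For $k\ge3$ this fails. The $k$-graphs that are forced at every positive density were determined by Reiher, R\"odl and Schacht \cite{RRS} for $k=3$, and recently by Li and Liu \cite{LL} for $k\ge4$.

\subsection{$F$-factors in quasi-random $k$-graphs}
Throughout, $f$ denotes the number of vertices of $F$.

\begin{defi}
A $k$-graph $F$ belongs to $\factor_k$ if for all $0<p,\alpha<1$ there are $\mu>0$ and $n_0$ such that every $(n,p,\mu,\alpha)$ $k$-graph with $n\ge n_0$ and $f\mid n$ has an $F$-factor. It belongs to $\cover_k$ if for all $0<p,\alpha<1$ there are $\mu>0$ and $n_0$ such that every $(n,p,\mu,\alpha)$ $k$-graph with $n\ge n_0$ has an $F$-cover.
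\end{defi}

Lenz and Mubayi \cite{LM} asked for a description of $\factor_k$, and showed that it contains every linear $k$-graph. The main theorem of Ding, Han, Sun, Wang and Zhou \cite{DHSWZ} turns their question into one about a single rooted copy of $F$.

\begin{thm}[{\cite[Theorem 1.3]{DHSWZ}}]\label{thm:main}
The classes $\factor_k$ and $\cover_k$ coincide for every $k\ge2$.
\end{thm}

As applications, which we do not revisit, they determined $\factor_3$ and the $k$-partite members of $\factor_k$.

We know of two proofs of Theorem~\ref{thm:main}. The original one first uses the hypergraph regularity and counting lemmas to obtain \emph{supersaturation}: every vertex lies in $\Omega(n^{f-1})$ copies of $F$. It then splits most of the host into classes of mutually reachable vertices, merges the classes by a lattice argument, and invokes an absorbing lemma. The second proof is due to Lang \cite[Theorem 4.15]{Lang}. It is a short deduction from his general theorem, proved without regularity, that a hypergraph has a perfect tiling if it robustly avoids the space, divisibility and covering barriers. Besides that theorem, it needs a sampling lemma, which says that typical induced subgraphs of bounded order inherit denseness, and a verification that the barriers are absent.

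\subsection{Our result}
We prove Theorem~\ref{thm:main} directly from the definitions and Hall's theorem. Copies of $F$ are never counted. They are chosen greedily, one at a time, inside sets of linear size, where denseness is inherited for trivial reasons. This is why neither supersaturation nor sampling is needed. Divisibility enters only through one congruence modulo $f$.

\subsection{Proof techniques}
We use absorption \cite{RRSz} in the form introduced by Montgomery \cite{Mont}, in which small gadgets are joined along a bounded-degree \emph{template}. See \cite{NP,HHM} for earlier uses of templates in factor problems. Usually the template is placed arbitrarily or at random, and the work lies in finding gadgets at the prescribed vertices. We instead choose the position of the template so that the gadgets come for free.

Suppose that the vertices of a set $T$ have a dense common link. Merge them into one vertex, and cover that vertex by a copy of $F$. The other $f-1$ vertices of the copy then form a copy of $F$ with any one vertex of $T$, and such an $(f-1)$-set is the only gadget we use. By dependent random choice, the template can be placed so that each of its sets has a dense common link.

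The ingredients have precedents, and what is new is their combination. The merging idea is used for two vertices, together with supersaturation, in \cite[Lemma 2.4]{DHSWZ}. That paper also contains the estimate in Lemma~\ref{lem:low} and the greedy almost perfect tiling. Lemma~\ref{lem:template} is a variant of Montgomery's template lemma, and Lemma~\ref{lem:embed} adapts an argument of Fox and Sudakov \cite[Section 2]{FS}. All of these are proved in full below.

\subsection*{Organization}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from an absorbing lemma, which is proved in Section~\ref{sec:abs}. Section~\ref{sec:rem} records two by-products of the argument.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A $k$-graph without edges lies in both classes, so we assume that $f\ge k\ge2$. The host $H$ always has vertex set $V$ and order $n$. The \emph{common link} $L(T)$ of a nonempty set $T\subseteq V$ is the family of $(k-1)$-sets $S$ such that $S\cup\{v\}\in E(H)$ for every $v\in T$. For $U\subseteq V$ put
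\[
d(T,U)=\frac{|\{S\in L(T): S\subseteq U\}|}{n^{k-1}},
\]
and write $d(v,U)$ for $d(\{v\},U)$. A vertex lies in at most $n^{k-2}$ sets of size $k-1$, so
\begin{equation}\label{eq:delete}
d(T,U\setminus Z)\ge d(T,U)-|Z|/n\qquad\text{for all }Z\subseteq V.
\end{equation}

We first note that almost every vertex has a dense link inside any given large set.

\begin{lemma}\label{lem:low}
Let $H$ be an $(n,p,\mu)$ $k$-graph and let $U\subseteq V$ with $|U|\ge\gamma n>0$. Then at most $2\mu n/(p\gamma^{k-1})$ vertices $v\in V$ satisfy $d(v,U)<p\gamma^{k-1}/k!$.
\end{lemma}

\begin{proof}
Let $B$ be the set of these vertices. By \eqref{eq:dense},
\[
p|B||U|^{k-1}-\mu n^k\le e_H(B,U,\dots,U)=(k-1)!\,n^{k-1}\sum_{v\in B}d(v,U)\le\frac p2|B||U|^{k-1}.
\]
Rearranging gives the bound.
\end{proof}

The next lemma supplies every copy of $F$ that we use.

\begin{lemma}[Covering Lemma]\label{lem:cover}
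Given $F\in\cover_k$ and $0<p,\omega<1$, the following holds for sufficiently small $\mu$ and sufficiently large $n$. Let $H$ be an $(n,p,\mu)$ $k$-graph and let $U\subseteq V$.
\begin{enumerate}
\item[(a)] If $T\subseteq V$ is nonempty and $d(T,U)\ge\omega$, then there is an $(f-1)$-set $W\subseteq U\setminus T$ such that $H[W\cup\{v\}]$ contains a copy of $F$ for every $v\in T$.
\item[(b)] If $|U|\ge\omega n$, then $H[U]$ contains a copy of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=p\omega^{k-1}/k!$, so that $c\le\omega$.

(a) The members of $L(T)$ avoid $T$, so we may assume that $U\cap T=\emptyset$. Since $|U|^{k-1}\ge\omega n^{k-1}$, we have $|U|\ge\omega n$. Let $U'=\{u\in U: d(u,U)\ge c\}$. For small $\mu$, Lemma~\ref{lem:low} gives $|U\setminus U'|\le cn/2$. Form $H'$ from $H[U']$ by adding a new vertex $z$ and the edges $S\cup\{z\}$ for all $S\in L(T)$ with $S\subseteq U'$.

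The order $n'$ of $H'$ satisfies $\omega n/2\le n'\le n$. By \eqref{eq:delete}, every vertex of $H'$, including $z$, lies in at least $(c/2)n^{k-1}$ edges. At most $kn^{k-1}$ of the $k$-tuples of vertices of $H'$ involve $z$, so $H'$ satisfies \eqref{eq:dense} with error term $\mu n^k+kn^{k-1}$. Hence $H'$ is an $(n',p,\mu',c/2)$ $k$-graph with $\mu'=(\mu+k/n)(2/\omega)^k$. As $F\in\cover_k$, for small $\mu$ and large $n$ some copy of $F$ in $H'$ contains $z$. Let $W$ consist of its other vertices. Replacing $z$ by any $v\in T$ gives a copy of $F$ in $H$.

(b) For small $\mu$, Lemma~\ref{lem:low} gives a vertex $v\in U$ with $d(v,U)\ge c$. Apply (a) to $T=\{v\}$, with $c$ in place of $\omega$.
\end{proof}

We defer the proof of the following lemma to Section~\ref{sec:abs}.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Given $F\in\cover_k$ and $0<p,\alpha<1$, there is $0<\gamma\le\alpha/2$ such that the following holds for sufficiently small $\mu$, sufficiently large $n$, and $m=\lceil\gamma n\rceil$. Every $(n,p,\mu,\alpha)$ $k$-graph $H$ has disjoint vertex sets $A$ and $X$, with $|X|=3m$ and $|A\cup X|\le\alpha n/2$, such that $H[A\cup X']$ has an $F$-factor for every $m$-subset $X'$ of $X$.
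\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a vertex $v$ of a large $(n,p,\mu,\alpha)$ $k$-graph, we can delete fewer than $f$ other vertices to obtain an $(n',p,2\mu,\alpha/2)$ $k$-graph with $f\mid n'$. Any $F$-factor of the latter covers $v$. Hence $\factor_k\subseteq\cover_k$.

Conversely, let $F\in\cover_k$ and $0<p,\alpha<1$. Take $\gamma$ from Lemma~\ref{lem:absorb} and put
\[
\beta=\frac{p\gamma^{k-1}}{k!},\qquad \omega=\frac{\beta}{f+1},
\]
so that $\omega\le\beta\le\gamma\le\alpha/2$. Let $\mu$ be small and $n$ large in terms of these constants, and let $H$ be an $(n,p,\mu,\alpha)$ $k$-graph with $f\mid n$. We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $R,U\subseteq V$, where $|R|\le\omega n$ and $d(v,U)\ge\beta$ for all $v\in R$. Then $R$ can be covered by disjoint copies of $F$, each with one vertex in $R$ and $f-1$ vertices in $U\setminus R$.
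\end{itemize}
To see this, treat the vertices $v\in R$ in turn. The union $Z$ of $R$ and the copies chosen so far has at most $f\omega n$ vertices. So $d(v,U\setminus Z)\ge\beta-f\omega=\omega$ by \eqref{eq:delete}, and Lemma~\ref{lem:cover}(a) provides the next copy.

Take $m$, $A$ and $X$ from Lemma~\ref{lem:absorb}, and let $V_0=V\setminus(A\cup X)$. We build the factor in three steps.

\smallskip
\noindent\emph{Step 1: most of $V_0$.}
By Lemma~\ref{lem:low}, the set $B=\{v\in V_0: d(v,X)<\beta\}$ has size at most $\omega n$. By \eqref{eq:delete}, every vertex $v$ has $d(v,V_0)\ge\alpha/2\ge\beta$. Thus $(*)$ covers $B$ by disjoint copies of $F$ in $H[V_0]$. Extend these to a maximal family of disjoint copies of $F$ in $H[V_0]$. By Lemma~\ref{lem:cover}(b), the set $R$ of uncovered vertices of $V_0$ has size less than $\omega n$.

\smallskip
\noindent\emph{Step 2: the rest of $V_0$.}
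Since $R\cap B=\emptyset$, we may apply $(*)$ with $U=X$. This covers $R$ using at most $f\omega n\le m$ vertices of $X$.

\smallskip
\noindent\emph{Step 3: absorption.}
The uncovered vertices now form a set $A\cup X'$ with $X'\subseteq X$ and $|X'|\ge m$. Both $|A|+|X'|$ and $|A|+m$ are divisible by $f$, the first because $f\mid n$ and the second by Lemma~\ref{lem:absorb}. Hence $|X'|\equiv m\pmod f$. As $m\ge\omega n$, Lemma~\ref{lem:cover}(b) lets us remove copies of $F$ from $X'$ one by one until exactly $m$ vertices remain. By Lemma~\ref{lem:absorb}, these vertices together with $A$ induce a $k$-graph with an $F$-factor. This completes an $F$-factor of $H$.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:abs}

The two lemmas in this section involve neither $F$ nor quasi-randomness. We write $[t]=\{1,\dots,t\}$.

\subsection{The template}
We obtain the template by doubling vertices in an expander, whose existence follows from the classical union bound going back to Pinsker \cite{Pinsker}. A different derivation of templates from expanders and Hall's theorem appears in \cite{HKMP}.

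\begin{lemma}\label{lem:template}
Let $m\ge1$, and let $X$ and $Y$ be disjoint sets of size $3m$. There are nonempty sets $T_1,\dots,T_{4m}\subseteq X\cup Y$ such that
\begin{enumerate}
\item[(i)] each $T_j$ has at most $60$ elements, and each element lies in $T_j$ for at most $60$ indices $j$;
\item[(ii)] for every $m$-subset $X'$ of $X$, the elements of $X'\cup Y$ can be listed as $v_1,\dots,v_{4m}$ with $v_j\in T_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $15$ independent uniformly random permutations of $[3m]$. Let $G$ be the graph on $[3m]$, loops allowed, that joins each point to its $15$ images. Every vertex has at most $30$ neighbors. Write $\Gamma(P)$ for the set of all vertices with a neighbor in $P$. We claim that, with positive probability,
\begin{equation}\label{eq:expand}
|\Gamma(P)|\ge2|P|\qquad\text{whenever }|P|\le m.
\end{equation}
Indeed, if $|P|=s\le m$ and $|Q|=2s$, then $\Gamma(P)\subseteq Q$ has probability at most $(\frac{2s}{3m})^{15s}$. Using $\binom ab\le(ea/b)^b$ and $2e^3(2/3)^{12}<1/3$, we see that \eqref{eq:expand} fails with probability at most
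\[
\sum_{s=1}^m\binom{3m}{s}\binom{3m}{2s}\Big(\frac{2s}{3m}\Big)^{15s}
\le\sum_{s=1}^m\Big(2e^3\Big(\frac{2s}{3m}\Big)^{12}\Big)^s<\sum_{s\ge1}3^{-s}<1 .
\]

Fix $G$ satisfying \eqref{eq:expand}. Label each of $X$ and $Y$ bijectively by $[3m]$, and label the indices $j\in[4m]$ by elements of $[3m]$ so that each label is used once or twice. Put $v\in X\cup Y$ into $T_j$ when the labels of $v$ and $j$ are adjacent in $G$. The sets $T_j$ are nonempty and satisfy (i).

For (ii) we need a perfect matching in the bipartite graph between $X'\cup Y$ and $[4m]$ that joins $v$ to $j$ when $v\in T_j$. On each side, every label occurs once or twice. If there is no perfect matching, then by Hall's theorem some $S\subseteq X'\cup Y$ has fewer than $|S|$ neighbors. The set $J$ of indices with no neighbor in $S$ then has at most $4m-|S|<|J|$ neighbors. Let $P$ and $Q$ be the sets of labels occurring in $S$ and in $J$. If $|P|\le m$, then $S$ has at least $|\Gamma(P)|\ge2|P|\ge|S|$ neighbors, which is false. So $|P|>m$, and likewise $|Q|>m$. Now \eqref{eq:expand}, applied to an $m$-subset of $P$, gives $|\Gamma(P)|\ge2m$. Hence $\Gamma(P)$ meets $Q$, which yields an edge between $S$ and $J$, a contradiction.
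\end{proof}

\subsection{Placing the template}
Following Fox and Sudakov \cite{FS}, we find a large set in which nearly all short tuples have a dense common link, and then embed into it one element at a time.

\begin{lemma}\label{lem:embed}
Let $D\ge 1$ be an integer, let $0<\alpha<1$, and put $\eps=\frac12(\frac{\alpha}{2D})^D$. Let $H$ be a $k$-graph on $n$ vertices in which every vertex lies in at least $\alpha n^{k-1}$ edges. Let $Z$ be a set of size at most $\alpha n/4$, and let $T_1,\dots,T_t$ be nonempty subsets of $Z$ of size at most $D$, such that each element lies in $T_j$ for at most $D$ indices $j$. Then there is an injection $\varphi\colon Z\to V$ with $d(\varphi(T_j),V)\ge\eps$ for all $j$.
\end{lemma}

\begin{proof}
Call a nonempty set $T\subseteq V$ \emph{bad} if $d(T,V)<\eps$, and call a tuple bad if its set of entries is bad. Supersets of bad sets are bad. For each $(k-1)$-set $S\subseteq V$, let $U_S=\{v: S\cup\{v\}\in E(H)\}$, and let $b_S$ be the number of bad tuples in $(U_S)^D$. There are at most $n^{k-1}$ sets $S$, and $\sum_S|U_S|\ge\alpha n^k$. A bad tuple lies in $(U_S)^D$ for fewer than $\eps n^{k-1}$ sets $S$. Convexity and double counting therefore give
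\[
\sum_S|U_S|^D\ge(\alpha n)^D n^{k-1}\qquad\text{and}\qquad\sum_Sb_S\le\eps n^{D}n^{k-1}.
\]
Hence some $S$ satisfies $|U_S|^D-(2D)^Db_S\ge\frac12(\alpha n)^D$. Put $U=U_S$. Then $|U|\ge\alpha n/2$, and the proportion of bad tuples in $U^D$ is less than $(2D)^{-D}$.

We choose the values $\varphi(z)\in U$ one at a time. At any stage, let $q_j$ be the probability that $\varphi(T_j)$ is bad if the remaining values are chosen independently and uniformly from $U$. Initially $q_j<(2D)^{-D}$. Choosing $\varphi(z)$ affects $q_j$ only if $z\in T_j$, and the average of the new value of $q_j$ over the $|U|$ choices is the old value. By Markov's inequality, for each such $j$ at most $|U|/(2D)$ choices make the new value exceed $2D$ times the old one. This leaves at least $|U|/2\ge|Z|$ choices that do so for no $j$, and we take one that has not been used before.

The resulting map is injective. Each $q_j$ changes at most $D$ times, so at the end $q_j<1$. But $q_j$ is then $0$ or $1$, so no set $\varphi(T_j)$ is bad.
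\end{proof}

\subsection{Building the absorbing set}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Take $\eps$ from Lemma~\ref{lem:embed} with $D=60$, and put $\gamma=\eps/(20f)$. For large $n$ we have $m\le2\gamma n$, and so
\begin{equation}\label{eq:size}
6m+4m(f-1)\le5fm\le\eps n/2\le\alpha n/4 .
\end{equation}
Apply Lemma~\ref{lem:embed} to the template of Lemma~\ref{lem:template}, with $Z=X\cup Y$, and identify the template with its image. Thus $X,Y\subseteq V$ and $d(T_j,V)\ge\eps$ for all $j\in[4m]$.

For $j=1,\dots,4m$ in turn, we choose an $(f-1)$-set $W_j$ inside
\[
U_j=V\setminus(X\cup Y\cup W_1\cup\dots\cup W_{j-1})
\]
such that $H[W_j\cup\{v\}]$ contains a copy of $F$ for every $v\in T_j$. This is possible by Lemma~\ref{lem:cover}(a) with $\omega=\eps/2$, because \eqref{eq:delete} and \eqref{eq:size} give $d(T_j,U_j)\ge\eps/2$.

Let $A=Y\cup W_1\cup\dots\cup W_{4m}$. Then $|A\cup X|\le\alpha n/2$ by \eqref{eq:size}. Given an $m$-subset $X'$ of $X$, list $X'\cup Y$ as in Lemma~\ref{lem:template}(ii). The sets $W_j\cup\{v_j\}$ partition $A\cup X'$, and each of them spans a copy of $F$.
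\end{proof}

\section{Concluding remarks}\label{sec:rem}

The cover property is invoked only in the proof of Lemma~\ref{lem:cover}(a), and always at the original density $p$. So the equivalence holds for each fixed $p$ separately: if $F$ has the cover property at density $p$ for all $\alpha$, then it has the factor property at density $p$ for all $\alpha$. Moreover, the constants $\eps$, $\gamma$, $\beta$, $\omega$ and $c$ are all at least $(p\alpha/2)^{C}$ for some $C=C(F)$. Thus passing from covers to factors costs only a polynomial loss in the parameters.

In the passage from covers to factors, denseness is used only in Lemma~\ref{lem:low} and in the step from $H$ to $H'$ in Lemma~\ref{lem:cover}. The proof therefore applies to any notion of quasi-randomness that implies \eqref{eq:dense} and is preserved, with an error that tends to zero with $\mu$ and $1/n$, when we pass to an induced subgraph of linear size or add one vertex. Ding, Han, Sun, Wang and Zhou note in \cite[Section 6]{DHSWZ} that their proof also extends to stronger notions of quasi-randomness.

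\end{document}
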